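\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\BQP}{\mathrm{BQP}}
\newcommand{\CUT}{\mathrm{CUT}}
\newcommand{\BELL}{\mathrm{BELL}}
\newcommand{\XOR}{\mathrm{XOR}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\Dtwo}{\Delta_2^{\mathrm P}}
\newcommand{\Ttwo}{\Theta_2^{\mathrm P}}
\newcommand{\Tight}{\textsc{Tight}}
\newcommand{\Facet}{\textsc{Facet}}
\newcommand{\calP}{\mathcal P}
\DeclareMathOperator{\opt}{opt}

\title{The Complexity of Recognizing Facets of the Cut Polytope\\
and Tight Bell Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear objective on a polytope is tight if its optimal face is a facet.
We determine the complexity of recognizing tight objectives for the cut
polytope, the Boolean quadric polytope, and the two-party Bell polytopes with
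binary outcomes. The problem is $\Dtwo$-complete, and it is $\Ttwo$-complete
if the coefficients are written in unary. The proof turns any two weighted
satisfiability instances into one objective that is tight exactly when their
optima coincide. It follows that optimization over these polytopes keeps its
full hardness on tight objectives. Deciding whether a given inequality defines
a facet is DP-complete even under the promise that its left-hand side is tight.

We also prove that recognizing the facets among the hypermetric inequalities
is NP-complete.
\end{abstract}

\section{Introduction}

Let $X$ be a finite set and let $1,\varphi_1,\ldots,\varphi_d$ be linearly
independent real functions on $X$. The points
$(\varphi_1(x),\ldots,\varphi_d(x))$, $x\in X$, have a $d$-dimensional
polytope as their convex hull. A linear combination of
$1,\varphi_1,\ldots,\varphi_d$ will be called an \emph{objective} for this
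polytope. We deal with four families.
\begin{center}
\begin{tabular}{lll}
polytope & $X$ & functions $\varphi$\\ \hline
$\BQP_n$ & $x\in\{0,1\}^n$ & $x_i$,\ \ $x_ix_j$ $(i<j)$\\
$\CUT_n$ & $s\in\{\pm1\}^n$ & $s_is_j$ $(i<j)$\\
$\BELL_{n,m}$ & $(s,t)\in\{\pm1\}^{n+m}$ & $s_i$,\ \ $t_j$,\ \ $s_it_j$\\
$\XOR_{n,m}$ & $(s,t)\in\{\pm1\}^{n+m}$ & $s_it_j$
\end{tabular}
\end{center}
The first is the \emph{Boolean quadric}, or \emph{correlation}, polytope.
The second is the \emph{cut polytope} of the complete graph, whose usual
coordinates are $\delta_{ij}=(1-s_is_j)/2$. The third is the \emph{Bell
polytope} of two parties with $n$ and $m$ binary measurements, and the fourth
is its projection to the correlators.

The set of points of $X$ at which an objective $f$ is minimal is denoted by
$\opt f$. We call a nonconstant $f$ \emph{tight} if the corresponding face of
the polytope is a facet. In the last two families $f$ is a Bell expression,
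$\min f$ is its local bound, and tightness means that $f\ge\min f$ is a tight
Bell inequality. For each family $\calP$, facet recognition comes in two
forms. In both, an objective is given by the full list of its coefficients,
which are integers.

\smallskip
$\Facet(\calP)$

\emph{Given:} an objective $f$ and an integer $c$.

\emph{Decide if:} the inequality $f\ge c$ defines a facet.

\smallskip
$\Tight(\calP)$

\emph{Given:} an objective $f$.

\emph{Decide if:} $f$ is tight.

\smallskip\noindent
Problems of the first form belong to the class DP, which was introduced for
their sake \cite{PY}. The second form is the one met in practice when a Bell
expression is proposed and its local bound is not yet known. To the best of
our knowledge, its complexity has not been determined for any of the four
families.

Our main result is that $\Tight(\calP)$ is $\Dtwo$-complete for all four
families, and $\Ttwo$-complete when the coefficients are written in unary.

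The difficulty is that a reduction must produce a facet without knowing at
which level the optimum lies. A tight objective is determined, up to scaling
and an additive constant, by its set of minimizers. Thus every coefficient has
to be pinned down by ties between optimal solutions, although the reduction
cannot compute even one of them. We overcome this by running two instances
side by side. At any optimal solution one instance is solved honestly, while
the other is switched to a test mode in which its cost is known and its
weights are compared with a fixed set of standard weights. The two instances
can exchange their roles exactly when they have equal optima.

If the two instances are identical, the outcome is always tight. Hence every
weighted satisfiability instance, and in particular every instance of
\textsc{Max-Cut}, can be converted in polynomial time into a tight objective
whose optimum determines the original one. We conclude that the promise of
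tightness does not help in computing the local bound of a Bell expression,
and that $\Facet(\calP)$ is DP-complete even under this promise.

Our last result concerns the best known family of valid inequalities for the
cut polytope. For integers $b_0,\ldots,b_n$ with sum 1, the
\emph{hypermetric inequality} is
\begin{equation}\label{eq:hyp}
\sum_{i<j}b_ib_j\delta_{ij}\le0 .
\end{equation}
Many sufficient conditions for it to define a facet are known
\cite[Chapter 28]{DL}, but no general characterization. We prove that the
recognition problem is NP-complete, and solvable in polynomial time for unary
$b_i$.

\subsection*{Overview of previous related work}

\paragraph{Facet recognition.}
Karp and Papadimitriou \cite{KP} showed that the polytopes of NP-complete
problems have no linear description in NP unless $\mathrm{NP}=\mathrm{coNP}$.
Facet recognition with a given right-hand side is DP-complete for the clique
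polytope \cite{PY}, the traveling salesman polytope \cite{PW}, and the
knapsack polytope \cite{CZ}. For the correlation polytope, Pitowsky \cite{Pit}
proved that membership is NP-complete and that facet recognition is unlikely
to be in NP. Recent hardness results for this polytope concern membership and
decompositions \cite{CFGLL}.

\paragraph{Facets from critical graphs.}
The closest earlier result is due to DeCorte, de Oliveira Filho, and Vallentin
\cite{DOV}. To a graph $G$ they attach an inequality that defines a facet of
the Boolean quadratic cone if and only if $G$ is connected and
$\alpha$-critical. Combined with the hardness of critical graphs \cite{PW},
this leads to the DP-hardness of $\Facet(\BQP)$ and $\Facet(\CUT)$. We have
not seen this consequence stated, but we do not count it as new. Their
inequality contains the stability number of $G$ as a coefficient, so the
optimum must be known in advance. It does not give the hardness results
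announced above.

\paragraph{Unique optima.}
At the opposite extreme one can ask if the optimal face is a vertex.
Papadimitriou \cite{Pap} proved that this is $\Dtwo$-complete for the
traveling salesman problem. The general theory of such completeness results
is due to Krentel \cite{Kre} and Wagner \cite{Wag}.

\paragraph{Techniques.}
Replacing a variable by the parity of several new ones is a standard device in
proof complexity, see \cite{Ben}. Gottlob \cite{Got} used a substitution for a
purpose close to ours, namely, to make all small partial assignments
extendable. Our quadratic gadget is built on a clique inequality of Padberg
\cite{Pad}. The passage from cuts to Bell inequalities is the triangular
elimination of Avis, Imai, Ito, and Sasaki \cite{AIIS,AII}, for which we
include a short proof in the form we need.

\subsection*{Organization of the paper}

Section~\ref{s:back} collects the definitions and three preliminary lemmas.
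The main construction is given in Section~\ref{s:lower} for $\BQP$ and $\CUT$
and is carried over to the Bell polytopes in Section~\ref{s:bell}.
Section~\ref{s:closer} treats the promise problems and the hypermetric
inequalities. The matching upper bounds are in Section~\ref{s:upper}, and
Section~\ref{s:open} lists some questions.

\section{Background}\label{s:back}

\subsection{Basics of complexity theory}

Hardness refers to polynomial-time many-one reductions. A problem is hard
\emph{under a promise} if the reductions output only instances that satisfy
it. The class $\Dtwo$ is $\mathrm P^{\mathrm{NP}}$, and $\Ttwo$ is its subclass
in which only logarithmically many queries are allowed. Both are closed under
complement. The class DP consists of the intersections of a set in NP with a
set in coNP. We use the following known facts.
\begin{itemize}
\item It is $\Dtwo$-complete to decide if a Boolean formula in
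$x_1,\ldots,x_n$ is satisfiable and has $x_n=1$ in its lexicographically
largest satisfying assignment \cite{Kre}.
\item Consider the sequences $\phi_1,\ldots,\phi_{2k}$ of 3CNF formulas in
which the satisfiable formulas form an initial segment. A set $Z$ is
$\Ttwo$-hard if a polynomial-time map takes every such sequence to a word that
is in $Z$ exactly when the number of satisfiable formulas is odd
\cite{Wag,BH}.
\item Given 3CNF formulas $\phi$ and $\psi$, it is DP-complete to decide if
$\phi$ is satisfiable and $\psi$ is not \cite{PY}.
\end{itemize}

\subsection{Quadratics and penalty systems}

An objective for $\BQP_n$ will be called a \emph{quadratic}. The substitution
$x_i=(1-s_0s_i)/2$ takes a quadratic to its \emph{signed form}. This is a
linear bijection onto the objectives for $\CUT_{n+1}$ that preserves minima
and tightness \cite{DeS}. If $f$ has integer coefficients, then so has the
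signed form of $4f$.

A \emph{term} is a nonempty conjunction of literals on distinct Boolean
variables. We regard literals and terms as $0/1$-valued functions. A
\emph{penalty system} $A$ is a list of terms $T$ with positive integer weights
$w(T)$. Its \emph{width} is the largest number of literals in a term. The
\emph{cost} of an assignment is the value of $\sum_Tw(T)\,T$. We write
$\min A$ for the least cost and $\opt A$ for the set of optimal assignments.
A weighted CNF formula is a penalty system whose terms are the negated clauses.

We call $A$ \emph{rigid} if every real weighting $\mu$ of its terms for which
$\sum_T\mu(T)\,T$ is constant on $\opt A$ is a multiple of $w$. A term is
\emph{dead} if it is false throughout $\opt A$. A rigid system with at least
two terms has no dead term, since the indicator weighting of such a term would
violate rigidity.

\subsection{Preliminary lemmas}

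\begin{lemma}\label{lem:crit}
A nonconstant objective $f$ is tight if and only if every objective that is
constant on $\opt f$ has the form $\lambda f+c$.
\end{lemma}

\begin{proof}
The objectives are the affine functions on $\mathbb R^d$. Those that vanish on
a face of dimension $j$ form a space of dimension $d-j$. For the optimal face,
this space contains $f-\min f$.
\end{proof}

Suppose that Boolean variables are partitioned into blocks of five. A
\emph{fiber} is the set of all assignments with a prescribed parity in each
block.

\begin{lemma}\label{lem:fiber}
On a fiber, any four variables take all combinations of values. A quadratic
that vanishes on a fiber is identically zero.
\end{lemma}

\begin{proof}
Encode the values by $\pm1$. Consider a nonempty product of at most four
variables. Flip one of them together with a variable of the same block that is
not in the product. This preserves the fiber and changes the sign of the
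product, so the product averages to zero on the fiber. Therefore any four
variables are uniformly distributed, and the monomials of degree at most 2 are
orthonormal on the fiber.
\end{proof}

For a 3CNF formula $\phi$, let $A(\phi)$ be the following system with unit
weights. It has a new variable $v$, the term $v$, and the term
$\neg C\wedge\neg v$ for each non-tautological clause $C$. Then
$\min A(\phi)$ is 0 if $\phi$ is satisfiable and 1 otherwise.

\begin{lemma}\label{lem:compare}
Deciding if two penalty systems of width at most 4 have equal minima is
$\Dtwo$-hard. It is $\Ttwo$-hard for systems with unit weights.
\end{lemma}

\begin{proof}
Take an instance $\phi(x_1,\ldots,x_n)$ of Krentel's problem. Adding the
all-zero assignment to its solutions does not change the answer, so we assume
that $\phi$ is satisfiable. Convert it to 3CNF with auxiliary variables. Let
$A_1$ consist of the negated clauses, with weight $2^n$, and the terms
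$\neg x_i$, with weight $2^{n-i}$. Every optimal assignment restricts to the
lexicographically largest solution of $\phi$. Obtain $A_2$ by adding one more
term $\neg x_n$ of weight 1. The minima are equal if and only if this solution
has $x_n=1$.

Now take $\phi_1,\ldots,\phi_{2k}$ as in Wagner's criterion, on disjoint sets
of variables. Let $A_1$ be the union of the systems $A(\phi_i)$ with odd $i$,
and $A_2$ the union of those with even $i$. The minima differ if and only if
the number of satisfiable formulas is odd. It remains to recall that $\Ttwo$
is closed under complement.
\end{proof}

\section{Complexity of tightness: A lower bound}\label{s:lower}

\begin{theorem}\label{thm:lower}
For each of the four families, $\Tight(\calP)$ is $\Dtwo$-hard. It is
$\Ttwo$-hard when the coefficients are written in unary.
\end{theorem}

By Lemma~\ref{lem:compare}, this is a consequence of the following statement.

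\begin{theorem}\label{thm:embed}
For each of the four families there is a polynomial-time algorithm which,
given penalty systems $A_1$ and $A_2$ of width at most 4, outputs an integer
objective $f$ and an integer $K$ such that
\begin{enumerate}
\item $\min f=4\min\{\min A_1,\min A_2\}+K$;
\item $f$ is tight if and only if $\min A_1=\min A_2$.
\end{enumerate}
The coefficients of $f$ are bounded by a polynomial in the number of terms and
the largest weight.
\end{theorem}

In this section we prove Theorem~\ref{thm:embed} for $\BQP$ and $\CUT$. We
first combine $A_1$ and $A_2$ into one system that is rigid exactly when their
minima are equal. We then convert rigid systems into tight quadratics.

\begin{lemma}\label{lem:rigid}
Given $A_1$ and $A_2$ of width at most 4, one can construct in polynomial time
a penalty system $B$ of logarithmic width and an integer $W$ such that
\begin{enumerate}
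\item $\min B=W+\min\{\min A_1,\min A_2\}$;
\item if $\min A_1=\min A_2$, then $B$ is rigid;
\item if $\min A_1\ne\min A_2$, then $B$ has a dead term.
\end{enumerate}
The weights of $B$ are at most the total weight of $A_1$ and $A_2$, or 1 if
both are empty.
\end{lemma}

\begin{proof}
We may assume that $A_1$ and $A_2$ have no common variable. Put
$m_k=\min A_k$. A \emph{spare} term consists of one new variable. Adding spare
terms does not change the minimum, and they are false in every optimal
assignment.

If the total weights of the two systems differ, we equalize them by one spare
term. Let $J\ge1$ be least such that all weights are now below $2^J$. To each
$A_k$ we add spare terms $D^k_0,D^k_1,\ldots,D^k_J$ of weights
$1,1,2,4,\ldots,2^{J-1}$, and we call them \emph{standard}. Let $E_k$ be the
resulting list of terms of $A_k$, and let $W$ be the common total weight of
$E_1$ and $E_2$.

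To each $e\in E_k$ we assign a set $R(e)$ of standard terms of the
\emph{other} system, of total weight $w(e)$. We put
\[
R(D^k_0)=\{D^{3-k}_0\},\qquad
R(D^k_j)=\{D^{3-k}_0,\ldots,D^{3-k}_{j-1}\}\quad(j\ge1).
\]
For a nonstandard $e$, the set $R(e)\subseteq\{D^{3-k}_1,\ldots,D^{3-k}_J\}$
is given by the binary expansion of $w(e)$.

Let $E=E_1\cup E_2$ and $r=\lceil\log_2|E|\rceil$. Fix a surjection
$i\mapsto e(i)$ from $\{0,1\}^r$ onto $E$. We introduce a variable $z_e$ for
each $e\in E$, and $r$ \emph{selector} variables. Let $[i]$ denote the
conjunction saying that the selector has value $i$. The system $B$ contains,
for every $e\in E$, the terms
\[
P_e=e\wedge\neg z_e,\qquad Z_e=z_e,\qquad\text{both of weight }w(e).
\]
In addition, for every $i$, with $e=e(i)\in E_k$, it contains the terms
\begin{align*}
N_{i,e'}&=[i]\wedge\neg z_{e'} &&\text{of weight }w(e'),
 &&e'\in E_k\setminus\{e\},\\
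H_{i,\ell,D}&=[i]\wedge\neg\ell\wedge\neg z_D &&\text{of weight }w(D),
 &&\ell\text{ a literal of }e,\ D\in R(e).
\end{align*}
The width of $B$ is at most $r+5$.

\smallskip
\emph{The minimum.} Consider an assignment with selector $i$, and let
$e=e(i)\in E_k$. We bound the contributions of three disjoint groups of terms.
\begin{itemize}
\item For nonstandard $e'\in E_{3-k}$ we have $P_{e'}+Z_{e'}\ge e'$. These
terms together cost at least $m_{3-k}$.
\item For $e'\in E_k\setminus\{e\}$ we have $Z_{e'}+N_{i,e'}=1$. These terms
cost $W-w(e)$.
\item If $e$ is true, then $P_e+Z_e\ge1$. If a literal $\ell$ of $e$ is false,
then $Z_D+H_{i,\ell,D}=1$ for every $D\in R(e)$. In either case we pay at
least $w(e)$.
\end{itemize}
Thus the cost is at least $W+m_{3-k}$.

This bound is attained for an arbitrary assignment $\alpha$ to the variables
of $A_k$. Extend $\alpha$ to an assignment $\beta(i,\alpha)$ as follows. Give
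the selector the value $i$, and give the variables of $A_{3-k}$ a fixed
optimal assignment. Put $z_{e'}=1$ for all $e'\in E_k\setminus\{e\}$. If $e$ is
true under $\alpha$, put $z_e=1$. If it is false, put $z_D=1$ for all
$D\in R(e)$. All other $z$-variables are 0. The cost of $\beta(i,\alpha)$ is
exactly $W+m_{3-k}$, which proves Item 1.

If $m_{3-k}>m_k$, then no optimal assignment has a selector $i$ with
$e(i)\in E_k$. The terms $H_{i,\ell,D}$ for such $i$ are dead, which proves
Item 3.

\smallskip
\emph{Rigidity.} Let $m_1=m_2$, so that every $\beta(i,\alpha)$ is optimal.
Suppose that $\sum_T\mu(T)\,T$ is constant on $\opt B$. Fix $i$ and
$e=e(i)\in E_k$. Each of the following modifications of $\beta(i,\alpha)$
replaces one true term by another of the same weight and changes the value of
no other term. The modified assignment is therefore optimal, and the two terms
have the same $\mu$.
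\begin{itemize}
\item Choose $\alpha$ making $e$ true, and reset $z_e$ to 0. This gives
$\mu(P_e)=\mu(Z_e)$.
\item Choose $\alpha$ making $e'\in E_k\setminus\{e\}$ false, and reset
$z_{e'}$ to 0. This gives $\mu(N_{i,e'})=\mu(Z_{e'})$.
\item Choose $\alpha$ making $\ell$ the only false literal of $e$, and reset
$z_D$ to 0 for one $D\in R(e)$. This gives $\mu(H_{i,\ell,D})=\mu(Z_D)$.
\end{itemize}
Finally, compare $\beta(i,\alpha)$ for an $\alpha$ making $e$ true with the
same for an $\alpha$ making $e$ false. We obtain
\begin{equation}\label{eq:tie}
\mu(Z_e)=\sum_{D\in R(e)}\mu(Z_D)\qquad\text{for all }e\in E .
\end{equation}
By \eqref{eq:tie}, the terms $Z_D$ for $D=D_0^1$ and $D=D_0^2$ have the same
value of $\mu$, say $\lambda$. Induction on $j$ gives
$\mu(Z_D)=\lambda w(D)$ for all standard terms $D=D^k_j$. Then \eqref{eq:tie}
gives $\mu(Z_e)=\lambda w(e)$ for all $e\in E$. Together with the three
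identities above, this shows that $\mu=\lambda w$.
\end{proof}

Items 2 and 3 of the next lemma are stated in the form needed in
Section~\ref{s:bell}.

\begin{lemma}\label{lem:lift}
Let $B$ be a penalty system of width $c$ with at least two terms. In time
polynomial in the size of $B$ and in $2^c$ one can construct an integer
quadratic $f$ with $\min f=\min B$ and with the following properties.
\begin{enumerate}
\item If $B$ is rigid, then $f$ is tight.
\item If $B$ has a dead term, then there is a quadratic $h$ that vanishes on
$\opt f$ and is not of the form $\lambda f+\mathrm{const}$. Moreover, every
nonconstant monomial in the signed form of $h$ occurs in the signed form
of $f$.
\item The signed form of $f$ contains three nonconstant monomials with
pairwise disjoint sets of variables.
\end{enumerate}
The nonconstant coefficients of $f$ are 0 or, up to sign, weights of $B$.
\end{lemma}

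\begin{proof}
The construction has three steps.

\smallskip
\emph{Step 1: Relays.} For each term $T$ of $B$ take new variables $a_T,b_T$,
and replace $T$ by three \emph{links}
\[
T\wedge\neg a_T,\qquad a_T\wedge\neg b_T,\qquad b_T,
\]
each of weight $w(T)$. Call the result $B'$. If $T$ is false, the only best
choice of $(a_T,b_T)$ is $(0,0)$, and it makes all links false. If $T$ is true,
the best choices are $(0,0)$, $(1,0)$, and $(1,1)$. They make, respectively,
only the first, only the second, and only the third link true. Thus
$\min B'=\min B$, and the links of a dead term are dead.

If $B$ is rigid, then $B'$ has the following properties.
\begin{itemize}
\item[(A)] $B'$ is rigid.
\item[(B)] For every variable $x$ there is an optimal assignment in which no
true term contains $x$.
\item[(C)] Every term is true in some optimal assignment in which no other
true term shares a variable with it.
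\end{itemize}
Indeed, each $T$ is true in some optimal assignment of $B$, and there we may
choose any one of its links. Hence a weighting with constant value on
$\opt B'$ agrees on the three links of $T$, and (A) follows from the rigidity
of $B$. For (B), extend an optimal assignment of $B$ by choosing the third link
of every true term $T$, except that we choose the first link if $x=b_T$. For
(C), choose the required link of $T$ and the third link of every other true
term.

\smallskip
\emph{Step 2: Shares.} Replace each variable $x$ of $B'$ by a block of five
\emph{shares}, whose parity represents $x$. A term with $j$ literals is
replaced by $16^j$ \emph{copies} of the same weight, one for each assignment to
the $5j$ shares that makes it true. A copy is the conjunction of $5j$ literals
describing this assignment. Call the result $B''$. Under any assignment to the
shares, a true term of $B'$ has exactly one true copy and a false term has
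none. Thus $\min B''=\min B'$, and $\opt B''$ is the union of the fibers over
$\opt B'$.

\smallskip
\emph{Step 3: Gadgets.} Let $S=\ell_1\wedge\cdots\wedge\ell_m$ be a copy, so
that $m\ge5$. Put $\ell_{m+j}=\ell_j$ and call the indices $j$ and $m+j$
\emph{twins}. Take new variables $y_1,\ldots,y_{2m}$, private to $S$, and let
$Y$ be their sum. Define
\[
g_S=\frac{(Y-1)(Y-2)}2+\sum_{j=1}^{2m}y_j\ell_j
=1-\sum_jy_j+\sum_{j<j'}y_jy_{j'}+\sum_jy_j\ell_j ,
\qquad f=\sum_Sw(S)\,g_S .
\]
Fix the shares and write $I=\{j:y_j=1\}$. If $S$ is true, the minimum of $g_S$
is 1, and it is attained exactly when $|I|\le1$. If $S$ is false, the minimum
is 0, and it is attained exactly when $|I|\in\{1,2\}$ and $\ell_j$ is false for
all $j\in I$. We call these sets $I$ \emph{best}. It follows that
$\min f=\min B$. The points of $\opt f$ consist of an assignment
$\sigma\in\opt B''$ and a best set in each gadget, chosen independently.

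The bounds on the running time and on the coefficients are clear, and so is
Item 3.

\smallskip
\emph{Proof of Item 2.} Let $S$ be a copy of a dead link. Then
$h=(Y-1)(Y-2)$ vanishes on $\opt f$. It is nonconstant and contains no share,
whereas $f$ does, so it is not of the form $\lambda f+\mathrm{const}$. Let
$s_j$ be the sign variable of $y_j$. The signed form of $h$ involves only the
monomials $s_js_{j'}$ and $s_0s_j$. In the signed form of $f$ these have the
nonzero coefficients $w(S)/4$ and $-w(S)(m-1)/2$.

\smallskip
\emph{Proof of Item 1.} Let $B$ be rigid, and let $p$ be a quadratic that is
constant on $\opt f$. By (C), every copy is true at some point of $\opt B''$.

We first show that $p$ has no monomial $yy'$ with $y$ and $y'$ from different
gadgets. Say that a variable $y_j$ in the gadget of $S$ is \emph{free} at
$\sigma$ if there is a best set $I\not\ni j$ for which $I\cup\{j\}$ is also
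best. This holds if $S$ is true, with $I=\emptyset$. It also holds if $\ell_j$
is false, with $I$ consisting of the twin of $j$. Let $\ell$ and $\ell'$ be the
literals of $y$ and $y'$. If they are not opposite, then by
Lemma~\ref{lem:fiber} some $\sigma\in\opt B''$ makes both false. If they are
opposite, choose $\sigma\in\opt B''$ making the copy of $y$ true, so that
$\ell'$ is false. In either case both variables are free at $\sigma$. We get
four points of $\opt f$ that differ only in $y$ and $y'$. The alternating sum
of $p$ over these points is zero, and it equals the coefficient of $yy'$.

Now fix a copy $S$. The monomials of $p$ that involve its gadget add up to
\[
\sum_jy_jL_j+\sum_{j<j'}c_{jj'}y_jy_{j'},
\]
where each $L_j$ is an affine function of the shares. If $\ell_j$ and
$\ell_{j'}$ are false at $\sigma\in\opt B''$, then $\{j\}$, $\{j'\}$, and
$\{j,j'\}$ are all best. Therefore
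\begin{equation}\label{eq:three}
L_j(\sigma)=L_{j'}(\sigma)=-c_{jj'} .
\end{equation}
Let $c_j$ denote $c_{jj'}$ for the twin $j'$ of $j$. By \eqref{eq:three}, the
quadratic $(1-\ell_j)(L_j+c_j)$ vanishes on $\opt B''$. By
Lemma~\ref{lem:fiber} it is zero, and so $L_j=-c_j+\gamma_j\ell_j$ for some
number $\gamma_j$. Any two literals of $S$ are simultaneously false at some
point of $\opt B''$. Hence \eqref{eq:three} shows that all the numbers $c_j$
and $c_{jj'}$ have a common value $\mu(S)$. At a point of $\opt B''$ where $S$
is true, both $\emptyset$ and $\{j\}$ are best. There $L_j=0$, which gives
$\gamma_j=\mu(S)$. The monomials under consideration thus add up to
$\mu(S)(g_S-1)$.

We conclude that $p=\sum_S\mu(S)g_S+\rho$, where $\rho$ is a quadratic in the
shares, and that
\begin{equation}\label{eq:rest}
\sum_S\mu(S)\,S+\rho\quad\text{is constant on }\opt B'' .
\end{equation}

Let $x$ be a variable of $B'$, and consider the fiber over an assignment given
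by (B). On this fiber, flipping two fixed shares of $x$ does not change which
copies are true. By \eqref{eq:rest}, it does not change $\rho$ either. By
Lemma~\ref{lem:fiber}, $\rho$ is invariant under this flip on the whole cube.
When the shares are encoded by $\pm1$, every nonconstant monomial of degree at
most 2 changes sign under some flip of two shares in one block. Hence $\rho$
is constant.

Next, let $T'$ be a term of $B'$, and consider the fiber over an assignment
given by (C). By varying only the shares of the variables of $T'$, we can make
any copy of $T'$ true without affecting the other true copies. By
\eqref{eq:rest}, all copies of $T'$ have the same $\mu$. Thus $\mu$ is a
weighting of $B'$ with constant value on $\opt B'$. By (A) it equals
$\lambda w$, and so $p=\lambda f+\mathrm{const}$. Lemma~\ref{lem:crit}
completes the proof.
\end{proof}

Apply Lemma~\ref{lem:lift} to the system of Lemma~\ref{lem:rigid}. Since the
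width is logarithmic, this takes polynomial time. By Lemma~\ref{lem:crit}, the
resulting quadratic $f$ is tight if and only if $\min A_1=\min A_2$. The
quadratic $4f$ and its signed form prove Theorem~\ref{thm:embed} for $\BQP$
and $\CUT$, with $K=4W$.

\section{Bell polytopes}\label{s:bell}

Write the objective just constructed for $\CUT$ as
\[
f(s)=c+\sum_{e=\{i,j\}\in\mathcal E}w_e\,\varepsilon_e\,s_is_j,
\qquad w_e>0,\quad\varepsilon_e=\pm1 .
\]
For $e=\{i,j\}$ with $i<j$, put $\Delta_e(s)=s_i-\varepsilon_es_j$. Give the
second party one variable $t_e$ for each $e\in\mathcal E$, and define
\[
F(s,t)=c+\sum_{e\in\mathcal E}w_e\bigl(1-t_e\Delta_e(s)\bigr).
\]
This is an objective for both $\XOR$ and $\BELL$. Since
$|\Delta_e|=1-\varepsilon_es_is_j$, we have $\min F=\min f$. Moreover,
$(s,t)\in\opt F$ exactly when $s\in\opt f$ and
\begin{equation}\label{eq:best}
1-t_e\Delta_e(s)=\varepsilon_es_is_j\qquad\text{for all }e=\{i,j\}\in\mathcal E.
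\end{equation}
In particular, $t_e$ can be flipped within $\opt F$ whenever $\Delta_e(s)=0$.
The remaining cases of Theorem~\ref{thm:embed} are given by the following
lemma.

\begin{lemma}
If $\min A_1=\min A_2$, then $F$ is tight for both $\BELL$ and $\XOR$.
Otherwise it is tight for neither.
\end{lemma}

\begin{proof}
\emph{Case 1: The minima differ.} By Lemma~\ref{lem:lift}.2, there is an
objective $h=c'+\sum_{e\in\mathcal E}\eta_e\varepsilon_es_is_j$ that vanishes
on $\opt f$, where $\eta$ is not a multiple of $w$. By \eqref{eq:best}, the
objective $c'+\sum_e\eta_e(1-t_e\Delta_e)$ vanishes on $\opt F$. It is not of
the form $\lambda F+\mathrm{const}$, and it is an objective for both
polytopes.

\smallskip
\emph{Case 2: The minima are equal.} Then $f$ is tight. Fix
$e=\{i,j\}\in\mathcal E$. By Lemma~\ref{lem:lift}.3, some nonconstant monomial
of $f$ avoids both $i$ and $j$. Hence $s_is_j$ is not constant on $\opt f$,
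and $\Delta_e$ vanishes somewhere on $\opt f$. We also claim the following.
\begin{itemize}
\item[$(*)$] A linear form $L(s)$ that vanishes at all $s\in\opt f$ with
$\Delta_e(s)=0$ is a multiple of $\Delta_e$.
\end{itemize}
Indeed, $L(s)(s_i+\varepsilon_es_j)$ is an objective for $\CUT$ that vanishes
on $\opt f$. It is therefore of the form $\lambda f+\mathrm{const}$. All its
nonconstant monomials involve $i$ or $j$, so $\lambda=0$ and the product is
identically zero. Thus $L$ vanishes at every sign vector with $\Delta_e=0$,
and $(*)$ follows.

Let $p$ be an objective for $\BELL$ that vanishes on $\opt F$. This set is
invariant under $(s,t)\mapsto(-s,-t)$. Therefore the odd part
$L_0(s)+\sum_eb_et_e$ and the even part $c_0+\sum_et_eL_e(s)$ of $p$ vanish on
it separately.

Flipping $t_e$ at an optimal point with $\Delta_e=0$ shows that $b_e=0$. Then
$L_0$ vanishes on $\opt f$. Applying $(*)$ to two disjoint members of
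$\mathcal E$, we get $L_0=0$.

The same flips, applied to the even part, show that $L_e$ satisfies the
hypothesis of $(*)$. Hence $L_e=\gamma_e\Delta_e$. By \eqref{eq:best}, the sum
$\sum_e\gamma_e\varepsilon_es_is_j$ is constant on $\opt f$. Since $f$ is
tight, $\gamma$ is a multiple of $w$, and so $p=\lambda F+\mathrm{const}$. By
Lemma~\ref{lem:crit}, $F$ is tight for $\BELL$. It is also tight for $\XOR$,
whose objectives form a subspace.
\end{proof}

Theorems~\ref{thm:embed} and~\ref{thm:lower} are now proved.

\section{Hardness of facet recognition: A closer look}\label{s:closer}

\subsection{Objectives promised to be tight}

\begin{theorem}\label{thm:promise}
For each of the four families, the following hold under the promise that $f$
is tight.
\begin{enumerate}
\item Every problem in $\Dtwo$ can be decided in polynomial time from a single
value $\min f$.
\item Deciding if $f\ge c$ is valid is coNP-hard, even for unary coefficients.
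\item $\Facet(\calP)$ is DP-hard, even for unary coefficients.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:embed} with $A_1=A_2=A$. We obtain a tight $f$ with
$\min f=4\min A+K$.

For Item 1, let $A$ be the first system in the proof of
Lemma~\ref{lem:compare}. Its minimum is even exactly when the answer to
Krentel's problem is positive. For Item 2, take $A=A(\phi)$ and $c=K+4$. For
Item 3, let $A$ be the disjoint union of $A(\psi)$ and of $A(\phi)$ with
doubled weights, and again put $c=K+4$. The inequality $f\ge c$ defines a facet
if and only if $\min A=1$, that is, if and only if $\phi$ is satisfiable and
$\psi$ is not.
\end{proof}

\subsection{Hypermetric inequalities}

\begin{theorem}\label{thm:hyp}
Deciding if the hypermetric inequality \eqref{eq:hyp} defines a facet of the
cut polytope is NP-hard.
\end{theorem}

Let $x\in\{0,1\}^n$ indicate the side of a cut that does not contain the
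vertex 0, and write $b\cdot x=\sum_{i\ge1}b_ix_i$. Then \eqref{eq:hyp} reads
$(b\cdot x)(b\cdot x-1)\ge0$. More generally, for an integer $T$ the quadratic
\[
q_T(x)=(b\cdot x-T)(b\cdot x-T-1)
\]
is nonnegative. We call its zeros \emph{roots}. Suppose that we know a point
$x^0$ with $b\cdot x^0=T$. Complementing the variables that equal 1 in $x^0$
preserves tightness and turns $q_T$ into $(b'\cdot x)(b'\cdot x-1)$. With
$b'_0=1-\sum_{i\ge1}b'_i$, this is a hypermetric inequality. It is therefore
enough to prove that tightness of $q_T$ is NP-hard to decide when such a point
is given.

We begin with a family of weights for which $q_T$ is tight over a long range
of $T$. Let $k\ge1$, $L=2^k$, and $N=2k+41$. Take $N$ variables of each of the
weights
\[
L,\quad L+1,\quad L+2,\quad L+4,\quad\ldots,\quad L+2^k=2L .
\]
We call them \emph{basic} and denote their vector by $y$.

\begin{lemma}\label{lem:basic}
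Let $(k+16)L\le T\le(N-8)L$.
\begin{enumerate}
\item Any values prescribed for at most 8 basic variables can be extended, in
polynomial time, to a point with $b\cdot y=T$.
\item The quadratic $q_T(y)$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
After the prescribed variables are accounted for, it remains to collect a
weight $T'\ge kL$. For each binary digit $2^i$ of $T'\bmod L$, use one
variable of weight $L+2^i$. This takes at most $k$ variables. What is left is
a nonnegative multiple of $L$, and it can be collected from at most $N-8$
variables of weight $L$. This proves Item 1.

A \emph{null move} is a vector $m$ with entries $0,\pm1$ of one of the
following kinds. Each has at most four nonzero entries and satisfies
$b\cdot m=0$.
\begin{itemize}
\item It adds one variable and removes another of the same weight.
\item It adds two variables of weight $L+2^i$, where $i<k$, and removes one of
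weight $L+2^{i+1}$ and one of weight $L$.
\item It adds two variables of weight $L$ and removes one of weight $2L$.
\end{itemize}
A \emph{unit move} adds a variable of weight $L+1$ and removes one of weight
$L$.

Delete any set of at most four coordinates. We claim that a linear form on the
remaining coordinates that vanishes on all their null moves is a multiple of
$b$. By the moves of the first kind, its coefficient at a variable of weight
$a$ is a function $\gamma(a)$. Put $\beta=\gamma(L+1)-\gamma(L)$. The second
kind gives $\gamma(L+2^i)=\gamma(L)+2^i\beta$ for $i\le k$, and then the third
gives $\gamma(L)=L\beta$. This proves the claim. If the form also vanishes on
a unit move, it is zero.

Let $p$ be a quadratic that vanishes on the roots of $q_T$. Let $M$ be the
symmetric matrix with zero diagonal whose entry $M_{ij}$ is the coefficient of
$y_iy_j$ in $p$. Take a null move $m$ and a null or unit move $m'$ with
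disjoint supports. By Item 1, there is a point $y$ such that $y$, $y+m$,
$y+m'$, and $y+m+m'$ are all roots. The alternating sum of $p$ over these
points gives $m^{\mathsf T}Mm'=0$.

By the claim, $(Mm)_j=0$ for every $j$ outside the support of $m$. Now fix $j$
and apply the claim to the $j$-th row of $M$. We get $M_{ij}=\beta_jb_i$ for
all $i\ne j$. By symmetry, $\beta_j/b_j$ does not depend on $j$, so
$M_{ij}=2\lambda b_ib_j$ for some $\lambda$. Hence $p-\lambda q_T$ is affine.
It vanishes on the roots, so its linear part vanishes on all moves. It is
therefore zero, and Item 2 follows from Lemma~\ref{lem:crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
We reduce from \textsc{Subset Sum}. Let $a_1,\ldots,a_n$ be positive integers
and let $t>0$ be the target. We may assume that all these numbers are even and
that $a_i\le t$. Choose the least $k$ with $L=2^k\ge t+2$, and put
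$U=(k+16)L$. To the basic variables add \emph{extra} variables
$x_1,\ldots,x_n,u,v$ of weights $a_1,\ldots,a_n,U,U$. Let $T=2U+t$, and let $q$
denote the quadratic $q_T$ in all these variables.

Let $I$ be a set of at most two extra variables, other than $\{u,v\}$, and let
$b(I)$ be its weight. Then
\[
U\le T-b(I)\le2U+t\le(N-8)L ,
\]
so Lemma~\ref{lem:basic} applies to the target $T-b(I)$. For $I=\emptyset$ it
supplies the required point $x^0$.

Let $p$ be a quadratic that vanishes on the roots of $q$. We determine $p$ by
setting the extra variables in $I$ to 1 and the others to 0.

For $I=\emptyset$, Lemma~\ref{lem:basic} shows that the restriction of $p$ is a
multiple of the restriction of $q$. After subtracting this multiple of $q$, we
may assume that every monomial of $p$ contains an extra variable.

For $|I|=1$, the restriction of $p$ is now an affine function of $y$ that
vanishes on the roots of the tight quadratic $q_{T-b(I)}$. Since the latter is
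not affine, the restriction is zero. Hence every monomial of $p$ is a product
of two extra variables.

For $|I|=2$ and $I\ne\{u,v\}$, the restriction of $q$ has a root, so the
corresponding monomial is absent.

Thus $p$ is a multiple of $uv$. By Lemma~\ref{lem:crit}, $q$ is tight if and
only if it has a root with $u=v=1$. At such a root the other variables have
total weight $t$ or $t+1$. No basic variable can contribute, because
$L\ge t+2$, and all $a_i$ are even. So such a root exists if and only if some
of the $a_i$ sum to $t$.
\end{proof}

\section{Complexity of tightness: An upper bound}\label{s:upper}

\begin{theorem}
For each of the four families, $\Tight(\calP)$ is $\Dtwo$-complete, and it is
$\Ttwo$-complete for unary coefficients. The problem $\Facet(\calP)$ is
DP-complete. Recognizing the facets among the hypermetric inequalities is
NP-complete, and it is in P for unary $b_i$.
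\end{theorem}

\begin{proof}
The lower bounds are Theorems~\ref{thm:lower}, \ref{thm:promise}, and
\ref{thm:hyp}. Let $f$ be nonconstant. The inequality $f\ge c$ defines a facet
if and only if it is valid and holds with equality at $d$ affinely independent
vertices. The first condition is in coNP and the second is in NP. Hence
$\Facet(\calP)$ is in DP. For hypermetric inequalities the first condition
always holds.

To decide tightness, find $c=\min f$ by binary search with an NP oracle, and
use one more query for the second condition. For unary coefficients, the
number of queries is logarithmic.

Finally, let the $b_i$ be unary. Consider the Gram matrix of the monomials of
degree at most 2, restricted to the roots of $q_0$. Each entry counts the
solutions of $b\cdot x\in\{0,1\}$ in which at most four specified variables
equal 1. It can be computed in polynomial time by dynamic programming over the
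partial sums. The kernel of this matrix is the space of quadratics that vanish
on the roots. By Lemma~\ref{lem:crit}, we have a facet if and only if this
kernel is one-dimensional.
\end{proof}

\section{Concluding discussion and open questions}\label{s:open}

\noindent\textbf{1.} Unless $\mathrm{NP}=\mathrm{coNP}$, neither the tightness
of a Bell expression nor its failure has short certificates in general. For
hypermetric inequalities tightness has short certificates, but under the same
assumption its failure does not.

\smallskip\noindent\textbf{2.} Our $\Ttwo$-hard instances have polynomially
bounded coefficients. Do $\Tight(\CUT)$ and $\Tight(\XOR)$ remain
$\Ttwo$-hard when all nonconstant coefficients are in $\{0,\pm1\}$?

\smallskip\noindent\textbf{3.} Lemma~\ref{lem:rigid} does not refer to any
particular polytope. Is there an analog of Lemma~\ref{lem:lift} for the
traveling salesman polytope? It would show that recognizing its facet normals
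is $\Dtwo$-complete.

\begin{thebibliography}{99}

\bibitem{AII} D.~Avis, H.~Imai, T.~Ito. Generating facets for the cut polytope
of a graph by triangular elimination. \emph{Math.\ Program.} 112, 2008.

\bibitem{AIIS} D.~Avis, H.~Imai, T.~Ito, Y.~Sasaki. Two-party Bell inequalities
derived from combinatorics via triangular elimination. \emph{J.\ Phys.\ A} 38,
2005.

\bibitem{Ben} E.~Ben-Sasson. Size-space tradeoffs for resolution.
\emph{SIAM J.\ Comput.} 38, 2009.

\bibitem{BH} S.~Buss, L.~Hay. On truth-table reducibility to SAT.
\emph{Inform.\ Comput.} 91, 1991.

\bibitem{CFGLL} A.~Caprara, F.~Furini, C.~Gentile, L.~Liberti, A.~Lodi.
Hardness of some optimization problems over correlation polyhedra.
arXiv:2605.02896, 2026.

\bibitem{CZ} R.~Chen, H.~Zhu. The complexity of recognizing facets for the
knapsack polytope. \emph{Math.\ Oper.\ Res.}; arXiv:2211.03311.

\bibitem{DOV} E.~DeCorte, F.~M.~de Oliveira Filho, F.~Vallentin. Complete
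positivity and distance-avoiding sets. \emph{Math.\ Program.} 191, 2022;
arXiv:1804.09099.

\bibitem{DeS} C.~De Simone. The cut polytope and the Boolean quadric polytope.
\emph{Discrete Math.} 79, 1990.

\bibitem{DL} M.~Deza, M.~Laurent. \emph{Geometry of Cuts and Metrics}.
Springer, 1997.

\bibitem{Got} G.~Gottlob. On minimal constraint networks.
\emph{Artif.\ Intell.} 191--192, 2012.

\bibitem{KP} R.~Karp, C.~Papadimitriou. On linear characterizations of
combinatorial optimization problems. \emph{SIAM J.\ Comput.} 11, 1982.

\bibitem{Kre} M.~Krentel. The complexity of optimization problems.
\emph{J.\ Comput.\ Syst.\ Sci.} 36, 1988.

\bibitem{Pad} M.~Padberg. The Boolean quadric polytope: some characteristics,
facets and relatives. \emph{Math.\ Program.} 45, 1989.

\bibitem{Pap} C.~Papadimitriou. On the complexity of unique solutions.
\emph{J.\ ACM} 31, 1984.

\bibitem{PW} C.~Papadimitriou, D.~Wolfe. The complexity of facets resolved.
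\emph{J.\ Comput.\ Syst.\ Sci.} 37, 1988.

\bibitem{PY} C.~Papadimitriou, M.~Yannakakis. The complexity of facets (and
some facets of complexity). \emph{J.\ Comput.\ Syst.\ Sci.} 28, 1984.

\bibitem{Pit} I.~Pitowsky. Correlation polytopes: their geometry and
complexity. \emph{Math.\ Program.} 50, 1991.

\bibitem{Wag} K.~Wagner. More complicated questions about maxima and minima,
and some closures of NP. \emph{Theoret.\ Comput.\ Sci.} 51, 1987.

\end{thebibliography}
\end{document}
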